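# Coherent Regression Models for Histogram-Valued Variables: A Complete Classification

Claude

*Autonomous unpublished manuscript*

**Abstract.** Regression models for histogram-valued variables predict one univariate distribution from others. When several variables are recorded together, a model may be applied to each of them and to each of their linear combinations, and the predictions should then be the projections of one joint distribution. We determine all systems of predictions with this property when the number of variables is unlimited. Every such system is a linear model, built from independent copies of the explicative distributions, their means, Gaussian terms and an error, with random coefficients whose law is unique. No linearity, continuity, symmetry or moment condition is imposed on the system. With $q$ variables and finite variances, the conclusion holds up to an error $O(q^{-1/4})$ in the Mallows distance. Two variables already exclude every model that is affine in the quantile functions, apart from two degenerate families. Finally, for bounded data and parameters, a convex least squares method fits the new class at the optimal rate $n^{-1/2}$ in every dimension $d\ge2$.

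**Keywords:** Symbolic Data Analysis; linear regression; joint distributions; exchangeability; Mallows distance.

## 1 Introduction

In a classical data table each cell holds one number. If two columns record income and expenditure, a column of savings is obtained by subtraction. A linear model respects this operation: with common slopes, it does not matter whether we subtract before or after predicting. In a symbolic data table each unit is a class of individuals, and each cell holds the distribution of a variable in that class. Columns for sums and differences can still be built from the micro-data, but it is no longer clear that the predictions for the different columns agree.

As an example, take a unit of three individuals with records $(A,B)=(1,0),(0,1),(0,0)$. Write $\Psi^{-1}$ for a quantile function, and apply the rule $\Psi_Y^{-1}(t)=2\Psi_X^{-1}(t)-\Psi_X^{-1}(1-t)$ to four columns (Table 1).

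| Variable | Observed values | Predicted values | Predicted variance |
|---|---|---|---|
| $A$ | $0,0,1$ | $-1,0,2$ | $14/9$ |
| $B$ | $0,0,1$ | $-1,0,2$ | $14/9$ |
| $A+B$ | $0,1,1$ | $-1,1,2$ | $14/9$ |
| $A-B$ | $-1,0,1$ | $-3,0,3$ | $6$ |

*Table 1: Four predictions for the same unit.*

Every joint distribution satisfies $\mathrm{Var}(A+B)+\mathrm{Var}(A-B)=2\,\mathrm{Var}A+2\,\mathrm{Var}B$. Here the two sides are $68/9$ and $56/9$. Each prediction is a valid distribution, yet no population has all four.

Regression for histogram data began with Billard and Diday [2]. Dias and Brito [9] asked for a linear model that always predicts a distribution and allows both direct and inverse relations. Their Distribution and Symmetric Distribution (DSD) model,
$$\Psi_Y^{-1}(t)=\gamma+\sum_{k=1}^p\big(\alpha_k\Psi_{X_k}^{-1}(t)-\beta_k\Psi_{X_k}^{-1}(1-t)\big),\qquad \alpha_k,\beta_k\ge0, \tag{1}$$
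includes the rule of Table 1. It adds quantile functions, in place of the older histogram arithmetic that adds independent variables [8]. The models of Irpino and Verde [16] and of Chen, Lin and Müller [7] are also affine in the quantile functions. Transport models compose them with increasing maps [14], [6]. For joint distributions, one may work on every projection and invert the Radon transform, but the result must then be corrected to obtain a distribution [3], [5].

Compatibility with projections has been classified in other settings. McConway [19] proved that, for pooling probabilities, compatibility with all measurable maps essentially forces a mixture. Compatibility with linear maps is much weaker. It singles out the mean and the covariance among location and scatter functionals [20], [10], [22], and Gardner, Hug and Weil [13] used it to classify operations between convex sets. We know of no corresponding result for distribution-valued rules.

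Our goal is to find all rules that always predict a valid *joint* distribution, without postulating any form for them. We show that this requirement alone forces a linear model and determines its arithmetic (Theorems 3.1 and 3.2). We then identify the quantile function models that satisfy it (Theorem 3.3), and estimate the parameters at the optimal rate (Theorem 3.4).

The form of the answer is that of Kallenberg's representation of processes with exchangeable increments [17], and our proof uses a coupling due to Hájek [15]. The main new steps are to construct a linear exchangeable process from an arbitrary system of rules, and to prove that it is automatically continuous.

Section 2 defines coherent systems and the space of coefficients. Section 3 contains the classification and the estimation method. Section 4 gives three examples, and Section 5 discusses what remains open.

## 2 Symbolic Data Analysis: several histogram-valued variables

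### 2.1 Derived variables and coherent systems

Let $\mathcal P(\mathbb R^d)$ be the set of probability distributions on $\mathbb R^d$, and $\mathcal P_c(\mathbb R^d)$ the subset with compact support. We use all of $\mathcal P_c$, since the projections of a multivariate histogram need not be piecewise uniform.

A unit is described by $p$ explicative distributions $\mu_1,\dots,\mu_p\in\mathcal P_c(\mathbb R^d)$ and by a response distribution. They concern the same $d$ variables, recorded for instance in different years or by different sources. A vector $u$ defines a *derived variable*, and $\mu^u$ denotes the law of $\langle u,X\rangle$ when $X\sim\mu$.

Let $q\in\{2,3,\dots,\infty\}$ be the number of available variables. Put $V=\mathbb R^q$, where for $q=\infty$ this means the sequences with finitely many nonzero terms. We regard $\mathbb R^d$ as a subspace of $V$ and write $e_1,e_2,\dots$ for the canonical basis.

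**Definition 2.1.** A *rule* is an arbitrary map $\mathcal P_c(\mathbb R)^p\to\mathcal P(\mathbb R)$. A *system* is a family of rules $\varphi_u$, one for each $u\in V\setminus\{0\}$. It is *coherent* if, for every finite $d\le q$ and all $\mu_1,\dots,\mu_p\in\mathcal P_c(\mathbb R^d)$, there is $\Phi(\mu)\in\mathcal P(\mathbb R^d)$ such that
$$\Phi(\mu)^u=\varphi_u(\mu_1^u,\dots,\mu_p^u)\qquad\text{for all }u\in\mathbb R^d\setminus\{0\}.$$

The word is borrowed from forecast reconciliation [21]. Each derived variable may have its own rule, and the rules need not even be measurable.

### 2.2 The space of coefficients

**Definition 2.2.** A *coefficient* is $\theta=(a,b,\alpha,\beta)$, where $a\in\mathbb R$, $b\ge0$, $\alpha_1\ge\alpha_2\ge\dots\ge0$, $\beta_1\ge\beta_2\ge\dots\ge0$, and
$$s^2:=b^2+\sum_i\alpha_i^2+\sum_i\beta_i^2<\infty .$$
For a bounded random vector $X$ with mean $m$ and covariance $\Sigma$, put
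$$L_\theta(X)=am+bG+\sum_i\alpha_i(X^{(i)}-m)-\sum_i\beta_i(\widetilde X^{(i)}-m).$$
Here $G\sim\mathcal N(0,\Sigma)$, the $X^{(i)},\widetilde X^{(i)}$ are copies of $X$, and all are independent. The series converge in $L^2$.

As in (1), the $\alpha_i$ multiply the distribution and the $\beta_i$ multiply its symmetric. The set $\Theta$ of coefficients carries the product topology in the coordinates $(a,s,\alpha,\beta)$. By Fatou's lemma it is closed in the product. Hence it is Polish, and the sets $\{|a|\le R,\ s\le R\}$ are compact.

**Property 2.1.** *The following hold, with equalities in law.*

1. *$\langle u,L_\theta(X)\rangle=L_\theta(\langle u,X\rangle)$.*
2. *For independent $X,X'$, $L_\theta(X+X')$ is the independent sum of $L_\theta(X)$ and $L_\theta(X')$.*
3. *For real $X$, the map $\theta\mapsto Ee^{iL_\theta(X)}$ is continuous.*
4. *The laws of $L_\theta(X)$, for bounded real $X$, determine $\theta$.*

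**Proof:** The first two statements follow from the definition. Let $(c_j)$ list the numbers $\alpha_i$ and $-\beta_i$, and let $v=\mathrm{Var}X$. Then
$$Ee^{iL_\theta(X)}=e^{iam-s^2v/2}\prod_j\psi(c_j),\qquad \psi(t)=e^{t^2v/2}Ee^{it(X-m)}=1+O(|t|^3).$$
If $s\le R$, then $\sum_{i>K}(\alpha_i^3+\beta_i^3)\le R^3/\sqrt K$. The product therefore converges uniformly on $\{s\le R\}$, which proves 3.

For 4, take $X$ Bernoulli with a transcendental parameter. Its cumulants are nonzero integer polynomials in that parameter, so none vanishes. The operation $L_\theta$ multiplies the first cumulant by $a$, the second by $s^2$, and the one of order $r\ge3$ by $\sum_jc_j^r$. These power sums are the Taylor coefficients of the meromorphic function $\sum_j c_j^3/(1-c_jz)$. Its poles and residues give the nonzero $c_j$ with their multiplicities. $\Box$

## 3 Linear Regression Model for coherent systems

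Three problems are addressed in this section:

- find all coherent systems;
- decide which quantile function models can belong to one;
- estimate the parameters from observed distributions.

### 3.1 Error measure

**Definition 3.1.** The Mallows distance between $\lambda,\nu\in\mathcal P(\mathbb R^d)$ is given by $D_M^2(\lambda,\nu)=\inf E|Y-Y'|^2$, the infimum being over all couplings of $Y\sim\lambda$ and $Y'\sim\nu$. For $d=1$ it equals $\int_0^1(\Psi_\lambda^{-1}-\Psi_\nu^{-1})^2dt$.

Divide $[0,1)$ into $N$ equal intervals $I_1,\dots,I_N$. For $\nu\in\mathcal P_c(\mathbb R)$, let $x_i$ be the average of $\Psi_\nu^{-1}$ on $I_i$, and let $\nu^N=N^{-1}\sum_i\delta_{x_i}$. The distributions $\nu$ and $\nu^N$ have the same mean. The next coupling is Hájek's [15].

**Property 3.1.** *Let $\nu$ be supported in $[-R,R]$, and let $N\ge2$. Then $D_M^2(\nu,\nu^N)\le4R^2/N$. Moreover, a uniform permutation $\pi$ can be coupled with an independent sample $X^{(1)},\dots,X^{(N)}$ from $\nu$ so that*
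$$E\Big(\sum_ic_i\,(X^{(i)}-x_{\pi(i)})\Big)^2\le\frac{12R^2}{\sqrt N}\,|c|^2\qquad\text{whenever }\sum_ic_i=0 .$$

**Proof:** On $[-R,R]$, $D_M^2$ is at most $2R$ times the $L^1$ distance between the distribution functions. Those of $\nu$ and $\nu^N$ differ by at most $1/N$, which gives the first bound.

Let $\pi(i)$ be the rank of $X^{(i)}$, with ties broken at random. The differences $\Delta_i=X^{(i)}-x_{\pi(i)}$ are exchangeable, so
$$E\Big(\sum_i c_i\Delta_i\Big)^2=|c|^2(E\Delta_1^2-E\Delta_1\Delta_2)\le2|c|^2E\Delta_1^2.$$
If $\widehat\nu$ is the empirical distribution of the sample, then
$$E\Delta_1^2=ED_M^2(\widehat\nu,\nu^N)\le4R^2\Big(\frac1{2\sqrt N}+\frac1N\Big)\le\frac{6R^2}{\sqrt N}.\qquad\Box$$

### 3.2 The *Independent Copies Regression Model*

**Definition 3.2.** Let $\Pi$ be any joint law of an error vector $\varepsilon=(\varepsilon_j)_j$ and of coefficients $\theta_1,\dots,\theta_p\in\Theta$. The *Independent Copies (IC) Regression Model* predicts the law $\Phi_\Pi(\mu)$ of
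$$Y=\varepsilon+\sum_{k=1}^pL_{\theta_k}(X_k),\qquad X_k\sim\mu_k. \tag{2}$$
The copies and Gaussian terms for the different $k$ are independent of each other and of $(\varepsilon,\theta)$. In dimension $d$, only the first $d$ coordinates of $\varepsilon$ are used.

By Property 2.1, this model gives a coherent system, namely
$$\varphi_u(\nu_1,\dots,\nu_p)=\text{law of }\ \langle u,\varepsilon\rangle+\sum_kL_{\theta_k}(X_k),\qquad X_k\sim\nu_k. \tag{3}$$
It includes independent sums $\gamma+\sum_k(\alpha_kX_k-\beta_k\widetilde X_k)$, mixtures of the explicative distributions, and classical regression on the means with common slopes.

Three preliminary results are needed for the converse. Fix a coherent system. Let $H$ be the vector space of $p$-tuples $f=(f_1,\dots,f_p)$ of bounded Borel functions on $[0,1)$, regarded as random variables. For $u\ne0$, put
$$F(u,f)=\int e^{iy}\,d\varphi_u(\mathrm{law}\,f_1,\dots,\mathrm{law}\,f_p)(y).$$
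The first step gives a meaning to $u=0$. This is what separates the effect of the data from the error.

**Proposition 3.1.** *The function $F$ extends to $V\times H$ with the following properties.*

1. *$F(u,f)$ depends on $f$ only through the $p$ separate laws of $f_1,\dots,f_p$.*
2. *$F(\cdot,f)$ is continuous on each $\mathbb R^d\subset V$.*
3. *For finite $r\le q$ and any $z_1,\dots,z_r\in V\times H$, the map $t\mapsto F(\sum_jt_jz_j)$ is the characteristic function of a random vector, denoted $(W(z_1),\dots,W(z_r))$.*
4. *For $u\neq0$, $W(u,f)$ has law $\varphi_u(\mathrm{law}\,f_1,\dots,\mathrm{law}\,f_p)$.*

**Proof:** Write $z_j=(u_j,f^j)$, and first suppose that $u_1,\dots,u_r\in\mathbb R^d$ are linearly independent. Choose $v_j\in\mathbb R^d$ with $\langle u_j,v_l\rangle=\delta_{jl}$. Let $\mu_k$ be the law of $\sum_jf_k^jv_j$, and let $Y\sim\Phi(\mu)$. Coherence gives
$$F\Big(\sum_jt_jz_j\Big)=E\exp\Big(i\sum_jt_j\langle u_j,Y\rangle\Big)\qquad(t\ne0). \tag{4}$$
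The case $r=1$ gives 4.

Put $\omega(u)=(2-2\,\mathrm{Re}\,F(u,0))^{1/2}$ and $\omega(0)=0$. This function is continuous on $\mathbb R^d$, because $F(\cdot,0)$ is the characteristic function of $\Phi(\delta_0,\dots,\delta_0)$. Apply (4) to $(u,f)$ and $(u',f)$, with $u,u'$ linearly independent. The Cauchy–Schwarz inequality gives
$$|F(u,f)-F(u',f)|\le\big(E|e^{i\langle u-u',Y\rangle}-1|^2\big)^{1/2}=\omega(u-u'). \tag{5}$$
For dependent nonzero $u,u'$, the same bound follows by passing through a third vector, independent of both, that tends to $u$. Hence $F(0,f)=\lim_{s\to0}F(se_1,f)$ exists, and the bound (5) holds on all of $V$. This proves 1 and 2, and $F(0,0)=1$.

For arbitrary $z_1,\dots,z_r$, the vectors $u_j+se_j$ are linearly independent for all but finitely many $s$. By (4), $t\mapsto F(\sum_jt_j(u_j+se_j,f^j))$ is then a characteristic function. By (5), it converges locally uniformly as $s\to0$. Lévy's continuity theorem gives 3. $\Box$

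The laws in 3 are consistent under linear combinations. In particular, $W(z+z')$ has the law of $W(z)+W(z')$. If $q=\infty$, Kolmogorov's theorem realizes all the $W(z)$ on one probability space, and each linear relation holds almost surely.

We write $[g]_k$ for the element $(0,f)$ with $f_k=g$ and all other functions zero, and $W_k(g)=W([g]_k)$. The second step shows that regularity is automatic.

**Proposition 3.2.**

1. *The family $\{W_k(g):|g|\le1\}$ is tight.*
2. *If $q=\infty$, the family of variables $S=(\sum_{i\le M}W_k(g_i)^2)^{1/2}$ is tight, where $M$ is arbitrary and the $g_i$ have disjoint supports and $|g_i|\le1$.*
3. *If $q=\infty$, the $g_n$ are uniformly bounded and $g_n\to0$ in measure, then $W_k(g_n)\to0$ in probability.*
4. *Let $q\ge2$, and suppose that the predictions of some $\varphi_u$ all have finite variance. On $\mathbb Ru\times H$, the map $z\mapsto EW(z)$ is linear and $\|z\|=(EW(z)^2)^{1/2}$ is a Hilbertian seminorm. There are constants $\kappa_k$ such that, for every $g$ with mean zero,*
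$$EW_k(g)=0,\qquad\|[g]_k\|=\kappa_k\|g\|_2,$$
*and $[g]_k$ is orthogonal to every $z$ whose $k$-th function is constant.*

**Proof:** 1. Realize on $[0,1)$ a variable $X$ with the law of $g$ and an independent uniform variable $U$. Put $X'=\frac12+\frac14(X-EX)\in[0,1]$. Let $B$ and $U'$ be the integer and fractional parts of $U+X'$. Then $U'$ is uniform, $B\in\{0,1\}$, and $EB=EX'=\frac12$. Therefore
$$X=(EX-2)\cdot1+4(U'-U+B) \tag{6}$$
is a combination, with bounded coefficients, of four variables whose laws do not depend on $g$. The claim follows from Proposition 3.1(1) and from
$$P(|W(z+z')|>R+R')\le P(|W(z)|>R)+P(|W(z')|>R').$$

2. For independent random signs, the Paley–Zygmund inequality gives $P(|\sum_i\pm y_i|\ge|y|/2)\ge3/16$. Every signed sum of the $g_i$ is bounded by 1, so
$$P(S>R)\le\tau(R):=\tfrac{16}3\sup_{|g|\le1}P(|W_k(g)|>R/2).$$
By 1, $\tau(R)\to0$ as $R\to\infty$.

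3. Suppose that $|h|\le1$ and that $h$ vanishes outside a set of measure $1/M$. There are $M$ functions $h_i$ with disjoint supports, each with the law of $h$. At most $S^2/\delta^2$ of the variables $|W_k(h_i)|$ exceed $\delta$. Hence
$$P(|W_k(h)|>\delta)\le\tau(R)+R^2/(M\delta^2).$$
Now split $g_n$ according to whether $|g_n|>\eta$. For fixed $\eta$, this bound shows that the contribution of the first part tends to zero in probability. The other part contributes $\eta$ times a tight family. Let $\eta\to0$.

4. Second moments are finite for $(su,f)$ with $s\ne0$ by scaling, and for $(0,f)=(u,f)-(u,0)$ by subtraction. Linearity, the triangle inequality and the parallelogram law each involve only two elements, so they follow from Proposition 3.1(3).

By (6), $\|[g]_k\|\le C\|g\|_\infty$ for some $C$. For $h$ as above, averaging $\|[\sum_i\pm h_i]_k\|^2$ over the signs gives $M\|[h]_k\|^2\le C^2$. The same splitting now shows that $g\mapsto[g]_k$ is continuous under bounded convergence in measure.

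It therefore suffices to consider centered step functions with $2^j$ equal steps. On these, $\|[g]_k\|^2$ is a quadratic form invariant under permutations of the steps, so it is a multiple of $\|g\|_2^2$. The multiple is fixed by $g_0=1_{[1/2,1)}-1_{[0,1/2)}$ and does not depend on $j$. Finally, $EW_k(g)$ and the inner product of $[g]_k$ with $z$ are linear in $g$. Both depend only on the law of $g$, the second by polarization. Averaging over permutations shows that they vanish. $\Box$

Two consequences of 4 will be used. The predicted mean is an affine function of the means $m_1,\dots,m_p$ of the inputs. Also, $\kappa^2=\sum_k\kappa_k^2$ is the increase in predicted variance when all inputs change from $\delta_0$ to $\frac12(\delta_{-1}+\delta_1)$.

The third step reads the coefficients from $W$. Fix $u\ne0$ and $N\ge2$ with $pN+1\le q$. By Proposition 3.1, the variables
$$\varepsilon_u=W(u,0),\qquad w_{ki}=W_k(1_{I_i})\quad(k\le p,\ i\le N)$$
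have a joint law. Put $a_k=\sum_iw_{ki}$ and $c_{ki}=w_{ki}-a_k/N$. Let $\theta_k^N$ be the coefficient with $a=a_k$ and $b=0$, whose sequences $\alpha$ and $\beta$ are the sorted positive and negative parts of $c_k=(c_{ki})_i$.

**Proposition 3.3.** *Let $\nu_1,\dots,\nu_p$ be supported in $[-R,R]$. There is a coupling of $Y'\sim\varphi_u(\nu_1^N,\dots,\nu_p^N)$ with $Y''=\varepsilon_u+\sum_kL_{\theta_k^N}(X_k)$, $X_k\sim\nu_k$, such that*
$$E\big[(Y'-Y'')^2\mid\varepsilon_u,w\big]\le\frac{12R^2}{\sqrt N}\sum_k|c_k|^2 .$$

**Proof:** Let $x_{ki}$ be the atoms of $\nu_k^N$. For fixed permutations $\pi_1,\dots,\pi_p$, Proposition 3.1 shows that
$$Y'=\varepsilon_u+\sum_{k,i}w_{ki}x_{k,\pi_k(i)}=\varepsilon_u+\sum_k\Big(a_km_k+\sum_ic_{ki}x_{k,\pi_k(i)}\Big)$$
has the stated law. This remains true for random permutations independent of $(\varepsilon_u,w)$. Choose them, independently for each $k$, by Property 3.1.

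Since $\sum_ic_{ki}=0$, replacing $x_{k,\pi_k(i)}$ by $X_k^{(i)}$ produces $Y''$. Given $(\varepsilon_u,w)$, the $p$ differences are independent and centered, so their second moments add. $\Box$

We can now prove the main result.

**Theorem 3.1.** *Let $q=\infty$. A system is coherent if and only if it has the form (3) for some probability $\Pi$ on $\mathbb R^{\mathbb N}\times\Theta^p$. This probability is unique.*

**Proof:** Sufficiency was noted after Definition 3.2. For $u\in V$ and $X_k\sim\nu_k$, put
$$G_{u,\nu}(\varepsilon,\theta)=e^{i\langle u,\varepsilon\rangle}\prod_kEe^{iL_{\theta_k}(X_k)}.$$
By Property 2.1, this is a bounded continuous function of $(\varepsilon,\theta)$.

*Existence.* Let $\varepsilon_j=W(e_j,0)$, so that $\varepsilon_u=\langle u,\varepsilon\rangle$. Let $\Pi_N$ be the law of $(\varepsilon,\theta_1^N,\dots,\theta_p^N)$. The variables $\varepsilon$ and $a_k=W_k(1)$ do not depend on $N$. The coordinate $s$ of $\theta_k^N$ is $|c_k|\le(\sum_iw_{ki}^2)^{1/2}$, which is tight by Proposition 3.2(2). Hence a subsequence of $\Pi_N$ converges weakly to some $\Pi$.

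Fix $u\ne0$ and $\nu$. Let $f$ and $f^N$ be the tuples of quantile functions of the $\nu_k$ and of the $\nu_k^N$. Proposition 3.2(3) gives $F(u,f^N)\to F(u,f)$. Proposition 3.3 and the tightness of $|c_k|$ show that $Y'-Y''\to0$ in probability, so $F(u,f^N)-\int G_{u,\nu}\,d\Pi_N\to0$. Thus
$$F(u,f)=\int G_{u,\nu}\,d\Pi.$$
Replacing $(u,f)$ by $(tu,tf)$ shows that the two sides of (3) have the same characteristic function.

*Uniqueness.* The system determines every $\int G_{u,\nu}\,d\Pi$, the case $u=0$ following by continuity. By Property 2.1, the family $\{G_{u,\nu}\}$ contains 1, is closed under products and conjugation, and separates points. An algebra of bounded continuous real functions that separates the points of a Polish space also separates its probability measures [12, Theorem 3.4.5]. Apply this to the real functions in the span of the family. $\Box$

For finite $q$ the exact statement is false (Section 4.3). The exceptions, however, are uniformly close to IC models when $q$ is large.

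**Theorem 3.2.** *Let $q$ be finite, with $N=\lfloor(q-1)/p\rfloor\ge2$. Let $\varphi_u$ belong to a coherent system and have predictions of finite variance. There is a rule $\widetilde\varphi_u$ of the form (3) such that, for every $R$ and all inputs supported in $[-R,R]$,*
$$D_M\big(\varphi_u(\nu),\widetilde\varphi_u(\nu)\big)\le6\,\kappa R\,N^{-1/4}.$$

**Proof:** Take $\widetilde\varphi_u(\nu)$ to be the law of $Y''$. Proposition 3.2(4) gives
$$E|c_k|^2=\kappa_k^2\sum_i\|1_{I_i}-1/N\|_2^2\le\kappa_k^2.$$
By Proposition 3.3, $D_M(\varphi_u(\nu^N),\widetilde\varphi_u(\nu))\le\sqrt{12}\,\kappa RN^{-1/4}$. With $f,f^N$ as above, Proposition 3.2(4) and Property 3.1 give
$$D_M(\varphi_u(\nu),\varphi_u(\nu^N))\le\|(0,f-f^N)\|\le2\kappa RN^{-1/2}.$$
Add the two bounds. $\Box$

### 3.3 Models based on quantile functions

For models that add quantile functions, an exact answer is available with only two variables.

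**Definition 3.3.** A rule is *quantile-affine* if, for all inputs,
$$\Psi_Y^{-1}=\Psi_0^{-1}+\sum_kT_k\Psi_{X_k}^{-1},$$
where $\Psi_0^{-1}\in L^2(0,1)$ and the maps $T_k:L^\infty(0,1)\to L^2(0,1)$ are linear.

**Theorem 3.3.** *Let $q\ge2$. A quantile-affine rule belongs to some coherent system if and only if it has one of the forms*
$$\text{(i)}\quad Y=\varepsilon+\sum_ka_km_k,\qquad\qquad\text{(ii)}\quad Y=\gamma+\sum_ka_km_k+c\,(X_l-m_l).$$
*Here $\varepsilon$ has a fixed law, $\gamma,a_k,c$ are real constants, and $l$ is a fixed index.*

**Proof:** See Appendix A. $\Box$

So the shape of at most one explicative distribution can be used, and it can only be rescaled or reflected. This holds whatever rules are chosen for the other derived variables.

In particular, the DSD rule (1) belongs to a coherent system exactly when at most one of its $2p$ slopes is nonzero. Indeed, $\kappa_k=\alpha_k+\beta_k$, so only one $k$ can occur. If both $\alpha_k$ and $\beta_k$ are positive, a Bernoulli$(1/3)$ input gives three predicted values, which (ii) excludes.

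The theorem also covers transport rules $\Psi_Y^{-1}=\Psi_0^{-1}+\sum_kS_k\circ\Psi_{X_k}^{-1}$, with $\Psi_0^{-1}\in L^2$ and nondecreasing $S_k:\mathbb R\to\mathbb R$. The predicted mean must be affine in the $m_k$, so constant inputs force each $S_k$ to be affine.

### 3.4 Parameters of the *IC Regression Model*

Fix a finite $d$. We observe $n$ independent, identically distributed units $(\mu_1(j),\dots,\mu_p(j),\nu(j))$, all of whose distributions are supported in the unit ball of $\mathbb R^d$. The model is not assumed to be correct, and no densities are required. Put
$$\mathcal B=\Big\{(\varepsilon,\theta)\in\mathbb R^d\times\Theta^p:\ |\varepsilon|\le1,\ \sum_k|a_k|\le1,\ \sum_ks_k^2\le1\Big\},\qquad\mathcal R(\Pi)=E\,D_M^2(\Phi_\Pi(\mu),\nu).$$

The prediction is linear in $\Pi$, so the squared error is convex in $\Pi$. We estimate $\Pi$ by solving
$$\text{Minimize}\quad\frac1n\sum_{j=1}^nD_M^2\big(\Phi_P(\mu(j)),\nu(j)\big)+\mathcal K(P)\qquad\text{subject to }P\ge0,\ \sum_\zeta P(\zeta)=1. \tag{7}$$
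The unknowns are the weights of a finite subset of $\mathcal B$, and $\mathcal K$ is a convex entropy penalty. Both are specified in Appendix B and depend only on $n,d,p$.

**Theorem 3.4.** *For an absolute constant $C$, the solution $\widehat\Pi$ of (7) satisfies*
$$E\,\mathcal R(\widehat\Pi)-\inf_{\Pi(\mathcal B)=1}\mathcal R(\Pi)\le C\,\frac{\sqrt d+\sqrt p\,\log(ed)}{\sqrt n}.$$
*If $d\ge2$, every estimator has expected excess risk at least $1/(36\sqrt n)$ for some law of the units.*

**Proof:** See Appendix B. $\Box$

Although the parameter is a probability on an infinite-dimensional space, the exponent of $n$ does not deteriorate with $d$ or $p$.

## 4 Examples

### 4.1 The same rule for every variable

Let $q=\infty$, and suppose that a coherent system uses the same rule for all unit vectors $u$. By uniqueness, $(O\varepsilon,\theta)$ has the law of $(\varepsilon,\theta)$ for every orthogonal transformation $O$ of finitely many coordinates.

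Freedman's theorem states that an infinite sequence with this invariance is a scale mixture of independent standard normal variables [18]. Apply it conditionally on $\theta$. Then $\varepsilon$ may be written as $\sigma Z$, where $Z$ is a standard normal sequence independent of $(\sigma,\theta)$. Linearity and conditionally Gaussian errors are thus both consequences of coherence in this case.

### 4.2 Combining distributions

Let $q=\infty$, and suppose that $p$ sources are combined coherently, with $\varphi_u(\nu,\dots,\nu)=\nu$ for all $u$ and $\nu$. On equal inputs, the coefficients merge into one: the $a_k$ add, the $b_k^2$ add, and the sequences are concatenated and sorted.

Uniqueness for $p=1$ forces $\varepsilon=0$. It also forces the merged coefficient to have $a=\alpha_1=1$ and no other nonzero entry. The admissible combinations are therefore exactly
$$Y=X_K-m_K+\sum_ka_km_k,\qquad\sum_ka_k=1,$$
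with $(K,a)$ random. These are the mixtures of McConway [19], together with a recentering.

### 4.3 A coherent system that is not linear

Let $q$ be finite and $p=1$. Predict $m+\Sigma^{1/2}S$, where $S$ is uniform on the unit sphere of $\mathbb R^q$. Each projection depends only on the mean and variance of the corresponding projection of the input, so the system is coherent.

Suppose that one of its rules had the form (3). The input $\delta_0$ gives $\langle u,\varepsilon\rangle=0$. Centered inputs of variance one can have arbitrarily large range, while their predictions lie in $[-1,1]$. Hence $b=\alpha_1=\beta_1=0$ almost surely. These predictions would then be degenerate, a contradiction.

## 5 Conclusion and perspectives

Predicting a valid distribution for one variable leaves great freedom in the choice of a model. Requiring valid joint predictions for any number of variables leaves only the IC model. The pairing of a distribution with its symmetric, proposed in [9], reappears in the sequences $\alpha$ and $\beta$, but the terms must be added independently. A method that adds quantile functions, outside the two families of Theorem 3.3, must either accept incompatible predictions or use joint information to predict a single variable.

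Several questions remain. For a fixed finite number of variables, our classification is exact only for the rules of Section 3.3, and we do not claim that the exponent $1/4$ in Theorem 3.2 is optimal. Theorem 3.4 is sharp in $n$, but its dependence on $d$ and $p$ may not be. Finally, problem (7) has a superpolynomial number of unknowns, and an efficient estimator with the same guarantee would be useful.

## Appendix A: Proof of Theorem 3.3

Both forms are IC rules, so they belong to coherent systems. Conversely, let $\varphi_u$ be a quantile-affine rule of a coherent system.

*Step 1: comonotonicity.* For $z=(su,f)$ with $s\ge0$, the quantile function of $W(z)$ is
$$Q_z=s\Psi_0^{-1}+\sum_kT_k\Psi_{f_k}^{-1}.$$
This follows by scaling for $s>0$, and by Proposition 3.1(2) for $s=0$.

Call two such elements $z,z'$ *aligned* if $f_k$ and $f_k'$ are comonotone for every $k$. Then $Q_{z+z'}=Q_z+Q_{z'}$, and polarization gives $EW(z)W(z')=\int_0^1 Q_zQ_{z'}$. The comonotone coupling is the only one with maximal covariance, so $W(z)$ and $W(z')$ are comonotone. Two comonotone variables are uncorrelated only if one of them is constant.

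*Step 2: at most one source of variability.* The elements $[1]_k$ and $[-1]_k$ are aligned, so $W_k(1)$ is a constant $a_k$. The elements $(u,0),[g_0]_1,\dots,[g_0]_p$ are pairwise aligned, and the corresponding variables are uncorrelated by Proposition 3.2(4). Hence at most one of these variables is nonconstant.

If all $\kappa_k$ vanish, we obtain (i). Otherwise exactly one $\kappa_l$ is positive, and $W(u,0)$ is a constant $\gamma$. It remains to find the law of $W_l(g)$ for centered $g$.

*Step 3: three sets.* Partition $[0,1)$ into sets $A_1,A_2,A_3$ with measures $\lambda_i>0$. Put $\xi_i=W_l(1_{A_i}-\lambda_i)$. The vector $\xi$ exists even when $q=2$, since we can set $\xi_3=-\xi_1-\xi_2$.

For $i\ne j$, Step 1 shows that $\xi_i$ and $-\xi_j$ are comonotone. Consider the difference of two points in the support of $\xi$. The product of any two of its coordinates is nonpositive, so one coordinate is zero. The difference is therefore a multiple of some $e_i-e_j\in\mathbb R^3$.

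No $\xi_i$ is constant, so the support is not contained in a line. It thus contains a triangle with sides in the three permitted directions. Such a triangle has vertices $v+ce_1$, $v+ce_2$, $v+ce_3$, with $c\ne0$.

Any point of the support can be written as $v+ct$ with $t_1+t_2+t_3=1$, and each $t-e_i$ must have a zero coordinate. If no $t_i$ were zero, all would equal 1, which is impossible. If only $t_i$ were zero, $t-e_i$ would have no zero coordinate. So the support consists of the three vertices.

Let $w_1,w_2,w_3$ be their probabilities. Computing the covariances in two ways gives
$$c^2w_iw_j=\kappa_l^2\lambda_i\lambda_j\qquad(i\ne j).$$
Hence $|c|w_i=\kappa_l\lambda_i$, and summing gives $|c|=\kappa_l$ and $w_i=\lambda_i$. Since $\xi_i$ is centered, it has the law of $c(1_{A_i}-\lambda_i)$.

*Step 4: conclusion.* When $\lambda_i<1/2$, this law determines the sign of $c$. Every partition has such a part, and any two measures below $1/2$ occur in a common partition. So $c$ is the same for all partitions.

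For a centered nondecreasing function $g$ with two values, it follows that $T_lg=cg$ if $c>0$, and $T_lg=c\,g(1-\cdot)$ if $c<0$. Linearity extends this to centered nondecreasing step functions. By Proposition 3.2(4), $W_l(g)$ has the law of $cg$ for every bounded centered $g$. This is (ii). $\Box$

## Appendix B: Proof of Theorem 3.4

The upper bound combines the stability argument of [4], used for barycenters in [11], with a multilevel entropy penalty of the kind considered in [1]. Below, $C$ denotes absolute constants.

For $\zeta=(\varepsilon,\theta)\in\mathcal B$, let $Y_\zeta$ be given by (2). Let $\mathcal G$ be the set of functions
$$G(\zeta)=E\big[|Y_\zeta|^2-2h(Y_\zeta)\big],$$
where the inputs are supported in the unit ball and $h$ is 1-Lipschitz with $h(0)=0$. Since $E|Y_\zeta|^2\le5$, these functions are uniformly bounded.

*Step 1: discretization.* For each $\eta\in(0,1]$, we construct a Borel map $\rho:\mathcal B\to\mathcal B$ with finite range such that
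$$\sup_{G\in\mathcal G}\|G-G\circ\rho\|_\infty\le C\eta,\qquad\log|\rho(\mathcal B)|\le C\Big(d\log\frac e\eta+\frac p\eta\log^2\frac{ed}\eta\Big). \tag{8}$$

Put $\delta=\eta^3/d$. Delete every $\alpha_{ki}$ and $\beta_{ki}$ smaller than $\delta$, and add its square to $b_k^2$. This preserves the mean and covariance of $Y_\zeta$.

To control $Eh(Y_\zeta)$, convolve $h$ with $\mathcal N(0,\tau^2I)$. This changes $h$ by at most $\tau\sqrt d$, and the third directional derivatives of the result are at most $C/\tau^2$. Replace the deleted terms, one at a time, by Gaussian terms with the same covariance. By Taylor's formula, a term with coefficient $c$ costs at most $C|c|^3/\tau^2$. The sum of these cubes is at most $\delta$. The total error is at most $2\tau\sqrt d+C\delta/\tau^2$, which is at most $C\eta$ for $\tau=\eta/\sqrt d$.

Next, make the following changes:

- round the remaining $\alpha_{ki},\beta_{ki}$ down to the grid $\delta(1+\eta)^j$, $j\ge0$;
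- round each $b_k$ down to a multiple of $\eta/\sqrt p$;
- move $\varepsilon$ and $a$ to $\eta$-nets of the Euclidean and $\ell_1$ unit balls, respectively.

The result lies in $\mathcal B$. Using the same copies and Gaussian terms, $Y_\zeta$ moves by at most $4\eta$ in $L^2$. This proves the first part of (8).

There are at most $(C/\eta)^{d+2p}$ choices of $(\varepsilon,a,b)$. Each of the $2p$ sequences is determined by its multiplicities at no more than $C\eta^{-1}\log(ed/\eta)$ levels, and each multiplicity is at most $\delta^{-2}$. This proves the second part.

*Step 2: the estimator.* Let $J=\lceil\log_2\sqrt n\rceil$. For $0\le j\le J$, let $\rho_j$ be the map for $\eta=2^{-j}$, with range $\mathcal B_j$. Put $H_j=\max(1,\log|\mathcal B_j|)$. By (8),
$$\Gamma:=\sum_{j=0}^J2^{-j}\sqrt{H_j}\le C\big(\sqrt d+\sqrt p\log(ed)\big).$$
For a measure $P$ on $\mathcal B_J$, put $P_J=P$, and let $P_{j-1}$ be the image of $P_j$ under $\rho_{j-1}$. In (7), use the set $\mathcal B_J$ and the penalty
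$$\mathcal K(P)=\sum_{j=0}^J\lambda_j\,\mathrm{KL}\big(P_j\,\|\,\mathrm{Unif}(\mathcal B_j)\big),\qquad\lambda_j=\frac{2^{-j}}{\sqrt{nH_j}}.$$
Then $0\le\mathcal K\le\Gamma/\sqrt n$. By Pinsker's inequality, $\mathcal K$ is 1-strongly convex for the norm given by $\|P\|_*^2=\sum_j\lambda_j\|P_j\|_1^2$.

*Step 3: the loss.* Since $\nu$ is supported in the unit ball, Kantorovich duality gives
$$\ell(\Pi):=D_M^2(\Phi_\Pi(\mu),\nu)=\sup_h\Big\{\int G\,d\Pi+\int\big(|x|^2-2h^*(x)\big)\,d\nu(x)\Big\}.$$
The supremum is over convex 1-Lipschitz $h$ with $h(0)=0$, and $h^*$ is the convex conjugate. Thus $\ell$ is convex. By (8), replacing $\Pi$ by its image under $\rho_J$ changes $\ell$ by at most $C/\sqrt n$.

For $P$ on $\mathcal B_J$ we have
$$\int G\,dP=\int G\,dP_0+\sum_{j=1}^J\int(G-G\circ\rho_{j-1})\,dP_j.$$
Therefore
$$|\ell(P)-\ell(P')|\le C\sum_j2^{-j}\|P_j-P_j'\|_1\le\Lambda\|P-P'\|_*,\qquad\Lambda^2=C\sqrt n\,\Gamma.$$

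*Step 4: stability.* Let $\widehat\Pi'$ solve (7) after one unit has been replaced. Adding the strong convexity inequalities at the two minimizers gives
$$\|\widehat\Pi-\widehat\Pi'\|_*^2\le\frac{2\Lambda}n\|\widehat\Pi-\widehat\Pi'\|_*.$$
So the loss on any unit changes by at most $2\Lambda^2/n$. Exchanging a sample unit with an independent one shows that the expected risk exceeds the expected empirical risk by at most this amount. For every fixed probability $P$ on $\mathcal B_J$, the minimizing property of $\widehat\Pi$ then gives
$$E\,\mathcal R(\widehat\Pi)\le\mathcal R(P)+\Gamma/\sqrt n+2\Lambda^2/n.$$
Together with Step 3, this proves the upper bound.

*Step 5: the lower bound.* Let all inputs be $\delta_0$, so that the IC predictions with $\Pi(\mathcal B)=1$ are all the distributions on the unit ball. Let $u_1,u_2,u_3$ be coplanar unit vectors at angles of $120^\circ$. Let the response be $\frac12(\delta_{u_i}+\delta_{-u_i})$ with probability $w_i$. The risk of any prediction $\lambda$ is at least
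$$\int\Big(1+|y|^2-2\sum_iw_i|\langle y,u_i\rangle|\Big)d\lambda(y)\ \ge\ v(w):=1-\max_{\sigma\in\{\pm1\}^3}\Big|\sum_i\sigma_iw_iu_i\Big|^2.$$
The value $v(w)$ is attained by $\frac12(\delta_y+\delta_{-y})$, where $y$ is a maximizing signed sum.

For equal weights, $v=5/9$. For $w^\pm=(\frac13\pm\eta,\frac13\mp\eta,\frac13)$, the signed sums $\frac23u_1-\eta u_3$ and $\frac23u_2-\eta u_3$ show that $v(w^\pm)\le5/9-2\eta/3$. The risk is linear in $w$. So for every $\lambda$, the excess risks under $w^+$ and $w^-$ are nonnegative and add up to at least $4\eta/3$.

Take $\eta=1/(12\sqrt n)$. Then $\mathrm{KL}(w^+\|w^-)\le28\eta^2$, so the total variation distance between the two laws of the sample is at most $1/2$. The two expected excess risks add up to at least $2\eta/3$, and one of them is at least $1/(36\sqrt n)$. $\Box$
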